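\documentclass[manuscript,nonacm,acmsmall]{acmart}
\setcitestyle{numbers}
\usepackage{mathtools}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\NP}{\textsf{NP}}

\title{A Polylogarithmic Threshold for 4-Colouring $C_\ell$-Colourable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed odd cycle $C_\ell$, it is NP-hard to 4-colour a graph that is promised to have a homomorphism to $C_\ell$. We determine, up to a polynomial, how long the cycle has to be before this hardness disappears. Our main result is a polynomial-time algorithm that 4-colours every $C_\ell$-colourable graph on $n$ vertices as soon as $\ell\ge(\log n)^C$, for an absolute constant $C$. Earlier methods need $\ell\ge n^{\Omega(1)}$ to reach any constant number of colours. The length is optimal up to the value of $C$, under a standard complexity assumption. The number of colours is optimal too: 3-colouring, and even circular colouring with any circumference below 4, stays NP-hard for $\ell=n^{\Omega(1)}$. The algorithm solves one system of linear equations over the integers and rounds the solution recursively, using a fixed map obtained from equivariant obstruction theory.
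\end{abstract}

\begin{document}
\maketitle

\section{Introduction}

Approximate graph colouring asks for a colouring with few colours of a graph that is promised to have an even better one. If the promise is 3-colourability, no constant number of colours can be achieved in polynomial time unless $\textsf P=\NP$. This was proved only recently, by Fei, Minzer, and Wang~\cite{FMW26}; see also~\cite{OpenAI3col}. It leads to the question of how much stronger the promise has to be before a constant number of colours \emph{can} be achieved.

Graph homomorphisms give a natural scale of such promises. A \emph{homomorphism} $G\to H$, or an \emph{$H$-colouring} of $G$, is an edge-preserving map between the vertex sets. The odd cycles form a chain $\dots\to C_7\to C_5\to C_3=K_3$, and every non-bipartite graph receives a homomorphism from one of them. So $C_\ell$-colourability for large odd $\ell$ is the strongest promise of this kind short of bipartiteness. Let $\PCSP(C_\ell,K_k)$ denote the problem of distinguishing $C_\ell$-colourable graphs from graphs that are not $k$-colourable. The conjecture of Brakensiek and Guruswami~\cite{BG21} is equivalent to the \NP-hardness of this problem for all fixed odd $\ell\ge3$ and all fixed $k\ge 3$. Krokhin and Opršal~\cite{KO19} proved the case $k=3$, and Avvakumov, Filakovský, Opršal, Tasinato, and Wagner~\cite{AFOTW25} proved the case $k=4$.

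In this paper, $\ell$ is allowed to grow with the number $n$ of vertices of the input. The problem must eventually become easy. By a theorem of Kierstead, Szemerédi, and Trotter~\cite{KST84}, a graph that is not $k$-colourable has an odd cycle of length $O(kn^{1/(k-1)})$. To our knowledge, no method was known to give a constant number of colours for any $\ell=n^{o(1)}$. The usual tools fail for a concrete reason. Take $n$ evenly spread points on the sphere $S^3$ and join the almost antipodal pairs. The resulting graph has odd girth $\Omega(n^{1/3})$ and vector chromatic number $2+O(n^{-2/3})$, yet it is not 4-colourable, by the Borsuk--Ulam theorem.

We show that exponentially shorter cycles suffice. Throughout, logarithms are binary and $n\ge4$.

\begin{theorem}\label{thm:main}
There are a constant $C$ and a deterministic polynomial-time algorithm that finds a 4-colouring of every $n$-vertex graph that is $C_\ell$-colourable for some odd $\ell\ge(\log n)^C$.
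\end{theorem}

In particular, for every $k\ge4$, hardness of $\PCSP(C_\ell,K_k)$ can only come from instances with at least $2^{\ell^{1/C}}$ vertices. Neither the length of the cycle nor the number of colours in Theorem~\ref{thm:main} can be substantially improved.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that the following hold.
\begin{enumerate}
\item Unless 3SAT on formulas of size $m$ can be solved in time $m^{O(\log\log m)}$, no polynomial-time algorithm distinguishes $n$-vertex graphs that are $C_\ell$-colourable for some odd $\ell\ge(\log n)^c$ from graphs that are not 4-colourable.
\item It is \NP-hard to distinguish $n$-vertex graphs that are $C_\ell$-colourable for some odd $\ell\ge n^c$ from graphs with circular chromatic number at least $4$.
\end{enumerate}
\end{theorem}

Part (1) follows quickly from~\cite{AFOTW25}, while part (2) needs a different reduction. Here a \emph{circular $\rho$-colouring} maps the vertices to $\mathbb R/\Z$ so that adjacent vertices are at distance at least $1/\rho$, and the \emph{circular chromatic number} $\chi_c(G)$ is the infimum of the $\rho$ for which one exists. One has $\chi(G)=\lceil\chi_c(G)\rceil$ for every graph with an edge, and $G\to C_{2t+1}$ if and only if $\chi_c(G)\le2+1/t$; see~\cite{Zhu01}. The two theorems therefore give an exact threshold.

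\begin{corollary}
Fix a rational $\rho>2$. Finding a circular $\rho$-colouring of an $n$-vertex graph with $\chi_c\le2+(\log n)^{-C}$ can be done in polynomial time if $\rho\ge4$, and is \NP-hard if $\rho<4$.
\end{corollary}

The proof of Theorem~\ref{thm:main} is outlined in Section~\ref{sec:overview}. A homomorphism to $C_\ell$ assigns winding numbers to closed walks. Linear algebra finds integers that obey the same relations, but gives no useful bound on their size. We show that arbitrarily large values can still be rounded. The rounding has a topological part and a combinatorial part. The topological part is a single equivariant map, independent of the input, which lowers dimension at the price of forgetting some binary digits of the winding numbers. The combinatorial part is a recursion that recovers the forgotten digits, so that the same map can be used again.

\paragraph{Related work}
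Topology entered graph colouring with Lovász's lower bound on the chromatic number~\cite{Lov78}; see~\cite{Mat03}. In promise constraint satisfaction, it has served to prove hardness~\cite{KO19,KOWZ23,AFOTW25}, in combination with the algebraic theory of Barto, Bulín, Krokhin, and Opršal~\cite{BBKO21}. Linear equations over the integers are a standard relaxation in that theory. Ciardo and Živný~\cite{CZ24} showed that this relaxation does not solve $\PCSP(C_\ell,K_k)$ for fixed $\ell$, even when it is combined with semidefinite programming. The cocycles we use are integer versions of the local tensions studied for graphs on surfaces~\cite{DGMVZ05}.

It is well known that the Borsuk--Ulam theorem weakens when a large cyclic group acts freely on the source but not on the target; see Stolz~\cite{Sto89}, Bartsch~\cite{Bar92}, Meyer~\cite{Mey98}, and Crabb~\cite{Cra22}. Our fixed map is an instance of this phenomenon. Finally, the algebraic step in the proof of Theorem~\ref{thm:hard}(2) follows the power-sum method that was introduced in~\cite{OpenAICVP} to prove polynomial inapproximability of the closest vector problem; see also~\cite{Gao26}.

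\section{Preliminaries}

Graphs are finite and undirected, and carry the shortest-path metric. Distances may be infinite. We write $[b]=\{1,\dots,b\}$, and we take $\Z_\ell$ as the vertex set of $C_\ell$.

\subsection{Cocycles and Charts}

\begin{definition}
Let $(V,d)$ be a finite metric space and $R>0$. An \emph{$R$-cocycle} assigns an integer $z(u,v)$ to each ordered pair with $d(u,v)<R$, so that
\[
 z(u,v)+z(v,w)=z(u,w)
\]
whenever $\{u,v,w\}$ has diameter less than $R$. An $R$-cocycle on a graph, where $R>1$, is \emph{odd} if $z(u,v)$ is odd for every edge $uv$.
\end{definition}

The definition implies $z(u,u)=0$ and $z(v,u)=-z(u,v)$. An $R$-cocycle restricts to every subset of $V$ and to every smaller value of $R$.

\begin{definition}
Let $z$ be an $R$-cocycle, $0<r\le R$, and $m\ge1$ an integer. A \emph{chart modulo $m$ at scale $r$} is a pair $(U,p)$, with $U\subseteq V$ and $p\colon U\to\Z$, such that
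\[
 z(u,v)\equiv p(v)-p(u)\pmod m\qquad\text{for all $u,v\in U$ with $d(u,v)<r$.}
\]
An \emph{integral chart} is defined in the same way, with equality in place of congruence. An \emph{atlas} is a list of charts, with a common modulus and scale, whose domains cover $V$. Empty domains are allowed.
\end{definition}

\begin{example}\label{ex:bipartite}
Let $z$ be an odd cocycle on a graph, and let $(U,p)$ be a chart modulo an even number at a scale greater than $1$. The parity of $p$ is a proper 2-colouring of the subgraph induced by $U$. So an atlas of $b$ such charts gives a colouring with $2b$ colours.
\end{example}

\subsection{Topology and Homomorphism Complexes}

We refer to \cite{Hat02,Mat03} for background. Every space below has an action of a finite cyclic group with a distinguished generator $T$. A continuous map is \emph{equivariant} if it commutes with $T$; the order of $T$ may be smaller on the target than on the source. On $S^2$, we always let $T$ be the antipodal map. Extending a map over one orbit of cells at a time gives the following standard fact.

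\begin{lemma}\label{lem:extend}
If $X$ is a free $\Z_m$-CW complex of dimension at most $i$, and $Y$ is an $(i-1)$-connected space with a $\Z_m$-action, then there is an equivariant map $X\to Y$.
\end{lemma}

\paragraph{Joins}
For $m\ge2$, let $E_b(m)$ be the set of matrices $x\in[0,1]^{[b]\times\Z_m}$ that have at most one non-zero entry in each row, and whose largest entry is $1$. We measure distances by the maximum norm $\|\cdot\|$. The generator shifts the columns: $(Tx)_{a,s}=x_{a,s-1}$. Rescaling the entries to have sum $1$ identifies $E_b(m)$ with the join of $b$ copies of the discrete space $\Z_m$. Hence $E_b(m)$ is a compact, $(b-2)$-connected, free $\Z_m$-CW complex of dimension $b-1$ \cite[Section~6.2]{Mat03}.

\paragraph{Spherical graphs}
We call a graph $H$ \emph{spherical} if there are $\varepsilon>0$ and a function $\gamma\colon S^2\to V(H)$ such that $\gamma(y)$ and $\gamma(y')$ are adjacent whenever $|y+y'|<\varepsilon$.

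\begin{example}\label{ex:k4}
The graph $K_4$ is spherical. Let $t_1,\dots,t_4\in S^2$ be the vertices of a regular tetrahedron, and let $\gamma(y)$ be an index $i$ maximising $\langle y,t_i\rangle$. The maximum is at least $1/3$. So $\gamma(y)=\gamma(y')$ implies $|y+y'|\ge2/3$.
\end{example}

The \emph{homomorphism complex} $\Hom(K_2,H)$ is the order complex of the poset of pairs $(A,B)$ of non-empty vertex sets with $A\times B\subseteq E(H)$, ordered by inclusion in both components. The generator $T$ swaps $A$ and $B$. The next observation is well known; compare~\cite{ST06}.

\begin{lemma}
If there is an equivariant map $f\colon S^2\to\Hom(K_2,H)$, then $H$ is spherical.
\end{lemma}

\begin{proof}
By the Lebesgue number lemma, there is $\varepsilon>0$ such that $f$ maps the $\varepsilon$-ball around each $y$ into the open star of some vertex $(A_y,B_y)$. Choose $\gamma(y)\in A_y$. If $|y+y'|<\varepsilon$, then $f(y)$ lies in the open stars of both $(A_y,B_y)$ and $(B_{y'},A_{y'})$. These two pairs are therefore comparable, and the larger one shows that $\gamma(y)$ and $\gamma(y')$ are adjacent.
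\end{proof}

\section{Overview of the Proof}\label{sec:overview}

The algorithm uses the promise only to obtain an odd cocycle. The rest of it is summarised by the following theorem, which applies to all spherical targets.

\begin{theorem}\label{thm:round}
For every spherical graph $H$, there is a constant $C_H$ such that every $n$-vertex graph with an odd $(\log n)^{C_H}$-cocycle is $H$-colourable. Given the cocycle, an $H$-colouring can be found in polynomial time.
\end{theorem}

As a statement about graphs, this is a converse to the topological lower bounds: if a graph is not 4-colourable, then this is already witnessed by an obstruction in its first cohomology at a polylogarithmic scale. The scale has to be at least logarithmic. Indeed, there are graphs of girth $\Omega(\log n)$ that are not 4-colourable~\cite{Erd59}. A graph of girth at least $3R$ has an odd $R$-cocycle, obtained by orienting the edges arbitrarily and counting them with signs along shortest paths.

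The algorithm has four steps.

\paragraph{Step 1} We find a cocycle by linear algebra.

\begin{lemma}[Section~\ref{sec:graphs}]\label{lem:cocycle}
Let $R>1$. If $G\to C_\ell$ for some $\ell\ge3R$, then $G$ has an odd $R$-cocycle, and one can be found in polynomial time.
\end{lemma}

\paragraph{Step 2} We cover the graph by logarithmically many integral charts, using the familiar ball-growing argument for low-diameter decompositions (see~\cite{LS93}).

\begin{lemma}[Section~\ref{sec:graphs}]\label{lem:balls}
Let $k=\lfloor\log n\rfloor+1$. Given an $R$-cocycle on an $n$-point metric space, one can find in polynomial time an integral atlas with $k$ charts at scale $R/k$.
\end{lemma}

By Example~\ref{ex:bipartite}, this gives $O(\log n)$ colours.

\paragraph{Step 3} This is the main step. We reduce the number of charts from $k$ to four, while the scale shrinks only by a factor polynomial in $k$.

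\begin{theorem}[Section~\ref{sec:charts}]\label{thm:compress}
There are integers $M$ and $\lambda$, with $M\ge4$ a power of two, such that the following holds for all $h\ge0$. If an $R$-cocycle has an integral atlas with $2^h$ charts at scale $R$, then it has an atlas modulo $M$ with four charts at scale $R/\lambda^h$. The second atlas can be computed from the first in time $42^h$ times a polynomial in $h$ and the size of the input.
\end{theorem}

The constant $M$ comes from the following proposition, and $\lambda$ comes from the modulus of continuity of the map in it.

\begin{proposition}[Section~\ref{sec:topology}]\label{prop:map}
There are a power of two $M\ge4$ and an equivariant map
\[
 \kappa\colon E_{128}(M^3)\to E_4(M).
\]
\end{proposition}

The map $\kappa$ turns $128$ charts modulo $M^3$ into four charts modulo $M$. In other words, it keeps one base-$M$ digit out of three. To prove Theorem~\ref{thm:compress}, we split the integral atlas into two halves. On each half, induction gives four charts that account for the first digit of the cocycle. On each of these charts we subtract that digit, divide by $M$, and apply induction again. After three rounds we have $2\cdot4^3=128$ charts modulo $M^3$, and $\kappa$ applies. The essential point is that all three rounds start from the \emph{original} scale $R$, so their losses in scale do not multiply.

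\paragraph{Step 4} Four charts already give eight colours. The Hopf map brings this down to four.

\begin{lemma}[Section~\ref{sec:graphs}]\label{lem:colour}
For every spherical graph $H$, there is an integer $r_H>1$ with the following property. Given an odd cocycle on a graph $G$ and an atlas modulo $M$ with four charts at scale $r_H$, one can find a homomorphism $G\to H$ in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:round} and~\ref{thm:main}]
Let $k=\lfloor\log n\rfloor+1$, $h=\lceil\log k\rceil$, and $R=k\lambda^hr_H$. Both $R$ and $42^h$ are bounded by fixed powers of $\log n$; choose $C_H$ with $R\le(\log n)^{C_H}$. Given an odd $R$-cocycle, Lemma~\ref{lem:balls} gives an integral atlas with at most $2^h$ charts at scale $\lambda^hr_H$. Restrict the cocycle to this scale. Theorem~\ref{thm:compress} gives four charts modulo $M$ at scale $r_H$, and Lemma~\ref{lem:colour} gives an $H$-colouring. This proves Theorem~\ref{thm:round}.

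For Theorem~\ref{thm:main}, take $H=K_4$, which is spherical by Example~\ref{ex:k4}. Choose $C$ with $3R\le(\log n)^C$, and obtain the odd $R$-cocycle from Lemma~\ref{lem:cocycle}.
\end{proof}

\paragraph{Comparison with previous work}
The hardness proof for three colours~\cite{KO19,KOWZ23} extracts bounded integer winding numbers from a colouring. For four colours, the proof in~\cite{AFOTW25} extracts only their parities, and bounds the number of odd ones on high-dimensional tori. Our results show that this difference reflects the complexity of the two problems. A 3-colouring yields a \emph{small} solution of an integer linear system, which is hard to find even with polynomial slack. For a 4-colouring, \emph{any} solution will do once the slack is polylogarithmic.

Obstruction theory alone produces dimension-reducing maps like $\kappa$ from a source of any dimension, but gives no useful bound on their Lipschitz constants. We need dimension about $\log n$ and a polynomial bound. The recursion in Theorem~\ref{thm:compress} supplies this bound.

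\paragraph{Limitations of our approach}
Our results do not decide the Brakensiek--Guruswami conjecture, which concerns fixed $\ell$. For $k\ge5$ colours we prove only the algorithmic side of the threshold. The exponent $C$ depends on the map $\kappa$, and we have not estimated it. The algorithm also contains two fixed finite tables, whose existence we prove without listing them.

\paragraph{Organisation of the proof}
We begin with the key step, Theorem~\ref{thm:compress}, in Section~\ref{sec:charts}. Section~\ref{sec:graphs} contains Steps 1, 2, and~4, and Section~\ref{sec:topology} constructs $\kappa$. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hardness}, which is independent of the rest.

\section{Bounding the Number of Charts}\label{sec:charts}

In this section, we prove Theorem~\ref{thm:compress} assuming Proposition~\ref{prop:map}. We need two operations on atlases. The first trades digits for charts.

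\begin{lemma}\label{lem:reduce}
There is an integer $\lambda\ge1$ such that, from an atlas modulo $M^3$ with $128$ charts at scale $r$, one can compute in polynomial time an atlas modulo $M$ with four charts at scale $r/\lambda$.
\end{lemma}

The second divides a cocycle by the modulus of a chart. Although the chart is only valid at a small scale $r$, the quotient is a cocycle at the full scale $R$, for a modified metric.

\begin{lemma}\label{lem:divide}
Let $z$ be an $R$-cocycle on $(V,d)$ that has an integral atlas with $b$ charts at scale $R$. Let $(U,p)$ be a chart modulo $m$ at scale $r\le R$. Then one can compute in polynomial time a metric $d'$ on $U$ and an $R$-cocycle $z'$ on $(U,d')$ such that:
\begin{enumerate}
\item $z'$ has an integral atlas with $b$ charts at scale $R$, which can also be computed in polynomial time;
\item if $(U',p')$ is a chart for $z'$ modulo $m'$ at scale $r$, then $(U',p+mp')$ is a chart for $z$ modulo $mm'$ at scale $r$.
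\end{enumerate}
\end{lemma}

We first show how the two lemmas imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:compress} assuming Lemmas~\ref{lem:reduce} and~\ref{lem:divide}]
We use induction on $h$, for all metric spaces and cocycles at once. The case $h=0$ holds because an integral chart is also a chart modulo $M$.

Let $h\ge1$ and $r=R/\lambda^{h-1}$. Split the integral atlas into two lists of $2^{h-1}$ charts, and let $V_1$ and $V_2$ be the sets that they cover. We claim that, for $i=1,2$ and $t=0,1,2,3$, the restriction of $z$ to $V_i$ has an atlas modulo $M^t$ with $4^t$ charts at scale $r$.

For $t=0$, take the single chart $(V_i,0)$. Suppose the claim holds for some $t<3$, and let $(U,p)$ be one of its $4^t$ charts. Apply Lemma~\ref{lem:divide} on $V_i$, with $b=2^{h-1}$ and $m=M^t$. By part (1), the induction hypothesis for $h-1$ applies to $z'$. It covers $U$ by four charts for $z'$ modulo $M$ at scale $R/\lambda^{h-1}=r$. By part (2), these give four charts for $z$ modulo $M^{t+1}$ at scale $r$. This proves the claim.

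For $t=3$, the atlases of $V_1$ and $V_2$ together form an atlas of $V$ modulo $M^3$ with $128$ charts at scale $r$. Lemma~\ref{lem:reduce} completes the induction.

The construction makes $2(1+4+16)=42$ recursive calls, each on a subset of $V$. We store the functions of charts modulo $m$ with values in $\{0,\dots,m-1\}$, where $m\le M^3$. By the formulas in the next proof, the integers passed to a recursive call then grow by at most an additive constant, and every distance is either an input distance or $R$. The time bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:divide}]
Call a pair $u,v\in U$ \emph{good} if $d(u,v)<R$ and $m$ divides $z(u,v)-p(v)+p(u)$. For a good pair, put
\[
 d'(u,v)=d(u,v),\qquad z'(u,v)=\frac{z(u,v)-p(v)+p(u)}{m}.
\]
For every other pair, put $d'(u,v)=R$. Thus the good pairs are exactly those with $d'<R$.

Being good is a reflexive and symmetric relation. Since $d'\le R$, the triangle inequality only needs to be checked when $d'(u,v)+d'(v,w)<R$. In that case $u,v$ and $v,w$ are good, and $\{u,v,w\}$ has $d$-diameter less than $R$. The cocycle identity for $z$ shows that $u,w$ is good, so $d'(u,w)=d(u,w)\le d'(u,v)+d'(v,w)$. Hence $d'$ is a metric. The cocycle identity for $z'$ follows from the one for $z$.

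For (1), let $(W,q)$ be an integral chart for $z$ at scale $R$. Define $q'(u)=\lfloor(q(u)-p(u))/m\rfloor$ on $W\cap U$. For a good pair $u,v\in W\cap U$, we have
\[
 m\,z'(u,v)=(q(v)-p(v))-(q(u)-p(u)).
\]
The two brackets therefore have the same remainder modulo $m$, and so $z'(u,v)=q'(v)-q'(u)$. The charts $(W\cap U,q')$ form the required atlas.

For (2), let $u,v\in U'$ with $d(u,v)<r$. This pair is good because $(U,p)$ is a chart at scale $r$. So $d'(u,v)<r$, and $z'(u,v)\equiv p'(v)-p'(u)\pmod{m'}$. Multiplying by $m$ gives the assertion.
\end{proof}

It remains to prove Lemma~\ref{lem:reduce}. For this we turn an atlas into an approximately equivariant map to a join. We will use the same construction in Step~4.

\begin{lemma}\label{lem:nerve}
Let $\nu\ge1$ be an integer. From an atlas modulo $m\ge2$ with $b$ charts at scale $r$, one can compute in polynomial time a map $x\colon V\to E_b(m)$ such that all entries of all $x(v)$ are multiples of $1/\nu$, and
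\[
 \|x(v)-T^{z(u,v)}x(u)\|\le1/\nu\qquad\text{whenever } d(u,v)<r/(3\nu).
\]
\end{lemma}

\begin{proof}
Let the charts be $(U_a,p_a)$ for $a\in[b]$. Put
\[
 w_a(v)=\frac1\nu\Bigl\lceil\nu\cdot\max\Bigl\{0,\,1-\frac{3d(v,U_a)}r\Bigr\}\Bigr\rceil,
\]
where $d(v,\emptyset)=\infty$. If $w_a(v)>0$, choose $v_a\in U_a$ with $d(v_a,v)<r/3$, and let
\[
 s_a(v)=p_a(v_a)+z(v_a,v)\in\Z_m.
\]
Row $a$ of $x(v)$ has the entry $w_a(v)$ in column $s_a(v)$, and zeros elsewhere; it is zero if $w_a(v)=0$. Since $v$ lies in some $U_a$, the largest entry is $1$, and $x(v)\in E_b(m)$.

Let $d(u,v)<r/(3\nu)$. Then $|w_a(u)-w_a(v)|\le1/\nu$, which gives the required bound in row $a$ if one of the two weights is zero. If both are positive, then $\{u_a,u,v,v_a\}$ has diameter less than $r$. Modulo $m$, we get
\[
 s_a(v)-s_a(u)\equiv z(u_a,v_a)+z(v_a,v)-z(u_a,u)=z(u,v).
\]
So the non-zero entries in row $a$ of $x(v)$ and of $T^{z(u,v)}x(u)$ are in the same column, and the bound holds again.
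\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
The map $\kappa$ is uniformly continuous. Choose an integer $\nu$ such that $\|x-y\|\le1/\nu$ implies $\|\kappa(x)-\kappa(y)\|<1$, and let $\lambda=3\nu$. Only finitely many $x\in E_{128}(M^3)$ have all entries in $\frac1\nu\Z$. For each of them, fix the position of an entry $1$ in $\kappa(x)$. This is a finite table that does not depend on the input.

Let $x\colon V\to E_{128}(M^3)$ be given by Lemma~\ref{lem:nerve}, and let $(a(v),p(v))\in[4]\times\Z_M$ be the position listed for $x(v)$. Put $U_a=\{v: a(v)=a\}$. Suppose that $u,v\in U_a$ and $d(u,v)<r/\lambda$. By equivariance and the choice of $\nu$,
\[
 \|\kappa(x(v))-T^{z(u,v)}\kappa(x(u))\|<1.
\]
Row $a$ of each of these two matrices has a single non-zero entry, equal to $1$. The columns of these entries are $p(v)$ and $p(u)+z(u,v)$, and they must coincide. So the pairs $(U_a,p)$ are four charts modulo $M$ at scale $r/\lambda$.
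\end{proof}

\section{From Graphs to Atlases and Back}\label{sec:graphs}

\subsection{From graphs to atlases}

\begin{proof}[Proof of Lemma~\ref{lem:cocycle}]
Let $f\colon G\to C_\ell$. If $d(u,v)<R$, then $f(v)-f(u)$ is congruent modulo $\ell$ to a unique integer $z(u,v)$ with $|z(u,v)|<R$. On edges, $z=\pm1$. If $\{u,v,w\}$ has diameter less than $R$, then $z(u,v)+z(v,w)-z(u,w)$ is a multiple of $\ell$ of absolute value less than $3R\le\ell$, so it is zero. Thus an odd $R$-cocycle exists.

To find one without knowing $f$, treat the values $z(u,v)$ as unknowns. Write down all cocycle identities and, for each edge, an equation $z(u,v)=2y_{uv}+1$ with a new unknown $y_{uv}$. This system of linear equations over $\Z$ can be solved in polynomial time~\cite{KB79}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
Let $r=R/k$. We construct an integral chart $(U,p)$ that contains at least half of any given set $W$ of points. Since $n<2^k$, repeating this $k$ times on the uncovered points gives the atlas.

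While $W$ is non-empty, pick $c\in W$, and let $B_i=\{v\in W:d(c,v)\le ir\}$. Take the least $i\ge0$ with $|B_{i+1}|\le2|B_i|$. Then $2^i\le|B_i|\le n$, so $ir<R$. Add $B_i$ to $U$, set $p(v)=z(c,v)$ on it, and delete $B_{i+1}$ from $W$.

At least half of the deleted points are added to $U$. Two points $u,v\in U$ with $d(u,v)<r$ are added together, since otherwise the later one would have been deleted when the earlier one was added. If $c$ is their common centre, then $\{c,u,v\}$ has diameter less than $R$, so $z(u,v)=p(v)-p(u)$.
\end{proof}

\subsection{From atlases to colourings}

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
View $S^3$ as the unit quaternions, and let $T$ act by left multiplication by $\mathbf i$. As $4$ divides $M$, this is a $\Z_M$-action. Lemma~\ref{lem:extend} gives an equivariant map $E_4(M)\to S^3$. The Hopf map $q\mapsto q^{-1}\mathbf jq$ takes values in the sphere $S^2$ of unit imaginary quaternions. It is equivariant, because $\mathbf i^{-1}\mathbf j\mathbf i=-\mathbf j$. Composing, we get a continuous map $\psi\colon E_4(M)\to S^2$ with $\psi(Tx)=-\psi(x)$.

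Let $\gamma$ and $\varepsilon$ witness that $H$ is spherical. Choose an integer $\nu$ such that $\|x-y\|\le1/\nu$ implies $|\psi(x)-\psi(y)|<\varepsilon$, and put $r_H=4\nu$. Let $x\colon V(G)\to E_4(M)$ be given by Lemma~\ref{lem:nerve}, and colour $v$ by $\gamma(\psi(x(v)))$. Once more, this only needs a fixed finite table.

For an edge $uv$, we have $d(u,v)=1<r_H/(3\nu)$, and $z(u,v)$ is odd. Therefore
\[
 |\psi(x(v))+\psi(x(u))|=|\psi(x(v))-\psi(T^{z(u,v)}x(u))|<\varepsilon,
\]
and the colours of $u$ and $v$ are adjacent in $H$.
\end{proof}

\section{Equivariant Topology}\label{sec:topology}

In this section, we prove Proposition~\ref{prop:map}. We build a map to $S^3$ one skeleton at a time. Whenever we meet an obstruction, we remove it by enlarging the group that acts on the source.

\subsection{Obstruction theory}

Let $X$ be a free $\Z_m$-CW complex with skeleta $X^{(i)}$, and let $A$ be an abelian group. We write $H^i_T(X;A)$ for the cohomology of the complex of $T$-invariant cellular cochains with values in $A$. We use the following classical result.

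\begin{theorem}[{see \cite[Section~II.3]{Die87}}]\label{thm:obstruction}
Let $Y$ be a simply connected $\Z_m$-space such that $T$ acts trivially on $\pi_i(Y)$, where $i\ge2$. Let $f\colon X^{(i)}\to Y$ be equivariant. Assign to each $(i+1)$-cell the homotopy class of the composite of its attaching map with $f$. This is an invariant cocycle. If its class $o(f)\in H^{i+1}_T(X;\pi_i(Y))$ is zero, then there is an equivariant map $X^{(i+1)}\to Y$.
\end{theorem}

The cocycle here is the ordinary obstruction cocycle, which is natural under cellular maps. Hence $o(f\circ g)=g^*o(f)$ for every cellular equivariant map $g$ into $X$, also when the source of $g$ is a free complex for a larger cyclic group.

\subsection{Enlarging the group}

For $j\ge1$, let $W_j$ be the unit sphere of $\mathbb C^\infty$, with $T$ acting as multiplication by $\exp(2\pi\sqrt{-1}/2^j)$. This space is contractible. It has a standard structure of a free $\Z_{2^j}$-CW complex with one orbit of cells $e_i$ in each dimension \cite[Example~2.43]{Hat02}. Its 3-skeleton is $S^3$, and
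\[
 \partial e_{2i+1}=(T-1)e_{2i},\qquad \partial e_{2i+2}=N_je_{2i+1},\qquad\text{where } N_j=1+T+\dots+T^{2^j-1}.
\]
The invariant cochains form one copy of $A$ in each degree, and the coboundary maps are alternately $0$ and multiplication by $2^j$. For $i>0$, this gives
\begin{equation}\label{eq:cohomology}
 H^i_T(W_j;A)=
 \begin{cases}
 A/2^jA&\text{if $i$ is even,}\\
 \{a\in A:2^ja=0\}&\text{if $i$ is odd.}
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:inflation}
For every $t\ge0$, there is a cellular equivariant map $g\colon W_{j+t}\to W_j$. In terms of \eqref{eq:cohomology}, the map $g^*$ in degree $i$ is induced by multiplication by $2^{t\lfloor i/2\rfloor}$ on $A$.
\end{lemma}

\begin{proof}
Since $W_j^{(i)}$ is $(i-1)$-connected, $g$ can be built skeleton by skeleton. On the chains of $W_j$, the operator $N_{j+t}$ equals $2^tN_j$. So $e_i\mapsto2^{t\lfloor i/2\rfloor}e_i$ defines an equivariant chain map that preserves the augmentation. The chain complex of the source is free over the group ring of $\Z_{2^{j+t}}$, and that of the target is acyclic. Hence any two such chain maps are equivariantly chain homotopic, and this one computes $g^*$.
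\end{proof}

\begin{corollary}\label{cor:vanish}
The map $g^*$ is zero
\begin{enumerate}
\item on $H^4_T(W_j;\Z)$, if $t=j$;
\item on $H^i_T(W_j;A)$ for all $i\ge2$, if $A$ is finite and $2^t$ annihilates the 2-primary part of $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), we multiply by $2^{2j}$ and land in $\Z/2^{2j}\Z$. In (2), the odd-order part of $A$ contributes nothing to \eqref{eq:cohomology}, and we multiply the 2-primary part by a multiple of $2^t$.
\end{proof}

Note that the value of $t$ in (2) does not depend on $j$. This is what allows the exponent $3$ in Proposition~\ref{prop:map} to be fixed before the dimension.

\begin{proof}[Proof of Proposition~\ref{prop:map}]
By Serre's theorem~\cite{Ser51}, $\pi_i(S^3)$ is finite for all $i\ge4$. Choose $t_i\ge1$ such that $2^{t_i}$ annihilates its 2-primary part. Put
\[
 J=t_4+t_5+\dots+t_{126},\qquad M=2^J.
\]
Let $Y=W_J^{(3)}$. This is the sphere $S^3$ with a free $\Z_M$-action, and we regard it as a $\Z_{2^j}$-space for every $j\ge J$. The generator acts by a rotation, which is homotopic to the identity. So it acts trivially on all homotopy groups of $Y$.

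Put $t_3=J$, $j_3=J$, and $j_{i+1}=j_i+t_i$. Then $j_4=2J$ and $j_{127}=3J$. We construct equivariant maps
\[
 f_i\colon W_{j_i}^{(i)}\to Y\qquad(3\le i\le127).
\]
Let $f_3$ be the identity. Given $f_i$ with $i\le126$, take $g\colon W_{j_{i+1}}\to W_{j_i}$ from Lemma~\ref{lem:inflation}. The map $f_i\circ g$ is defined on $W_{j_{i+1}}^{(i)}$, and its obstruction class is $g^*o(f_i)$. This class vanishes: use Corollary~\ref{cor:vanish}(1) for $i=3$, where $\pi_3(Y)=\Z$, and Corollary~\ref{cor:vanish}(2) for $i\ge4$. Theorem~\ref{thm:obstruction} now gives $f_{i+1}$.

Finally, we let $\kappa$ be a composite
\[
 E_{128}(M^3)\longrightarrow W_{3J}^{(127)}\xrightarrow{\;f_{127}\;}Y\longrightarrow E_4(M).
\]
The outer maps exist by Lemma~\ref{lem:extend}. The first goes from a free $127$-dimensional $\Z_{M^3}$-complex to a $126$-connected space. The last goes from a free $3$-dimensional $\Z_M$-complex to a $2$-connected space.
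\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Hardness}\label{sec:hardness}

\subsection{Four colours}

We write $C_\ell^L$ for the categorical power of $C_\ell$ with coordinates indexed by a finite set $L$. For $f\colon C_\ell^L\to K_4$ and $\pi\colon L\to L'$, the \emph{minor} $f^\pi\colon C_\ell^{L'}\to K_4$ is given by $f^\pi(y)=f(y\circ\pi)$. The following is the combination of Lemma~3.3, Proposition~3.4, and Theorem~5.1 of~\cite{AFOTW25}.

\begin{theorem}[\cite{AFOTW25}]\label{thm:source}
There is a constant $a$ such that, for every odd $\ell\ge3$, one can assign to each homomorphism $f\colon C_\ell^L\to K_4$ a set $I(f)\subseteq L$ of odd size at most $a\ell^2$, so that $I(f^\pi)\subseteq\pi(I(f))$ for all $\pi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(1)]
A Label Cover instance has variables $u$ with label sets $L_u$, and constraints $\pi\colon L_u\to L_v$, each asking that $\pi$ map the label of $u$ to the label of $v$. By the PCP theorem and parallel repetition~\cite{ALMSS98,Raz98}, a 3SAT formula of size $m$ can be reduced in time $m^{O(t)}$ to an instance with label sets of size $2^{O(t)}$. The instance is satisfiable if the formula is. Otherwise, no labelling satisfies more than a $2^{-t}$ fraction of the constraints. Take the least $t$ with $2^t>a^2\ell^4$.

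Form a graph from one copy of $C_\ell^{L_u}$ for each variable $u$. For each constraint $\pi\colon L_u\to L_v$, identify every $y\in C_\ell^{L_v}$ with $y\circ\pi\in C_\ell^{L_u}$. A satisfying labelling gives a $C_\ell$-colouring, by projecting each copy to the chosen coordinate. Conversely, a 4-colouring gives homomorphisms $f_u$ with $f_v=f_u^\pi$ for all constraints. Choosing the label of each $u$ uniformly from $I(f_u)$ then satisfies each constraint with probability at least $(a\ell^2)^{-2}>2^{-t}$. So the formula is satisfiable.

The graph has $n\le m^{O(\log\ell)}\ell^{\ell^{O(1)}}$ vertices. Let $\ell$ be an odd integer close to $(\log m)^\delta$, for a sufficiently small constant $\delta>0$. Then the reduction takes time $m^{O(\log\log m)}$, and $\ell\ge(\log n)^{\delta/2}$ for large $m$.
\end{proof}

\subsection{Fewer than four colours}

The powers $C_\ell^L$ are too large for polynomial $\ell$. We start instead from sparse solutions of linear equations.

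\begin{lemma}\label{lem:sparse}
Given a 3SAT formula $\varphi$ and an integer $K\ge1$, one can construct, in time polynomial in $K$ and the size of $\varphi$, a system of linear equations over $\F_2$ whose variables are partitioned into blocks, each of size a power of two, such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then some solution has at most one non-zero value in each block;
\item if some solution has at most $K$ non-zero values in each block, then $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}

This is the form in which we need the power-sum reduction of~\cite{OpenAICVP}. We include a proof in Section~\ref{sec:sparse}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(2) assuming Lemma~\ref{lem:sparse}]
Let $\ell\ge3$ be the least odd integer exceeding the size of $\varphi$. Apply Lemma~\ref{lem:sparse} with $K=\ell^2$, and let $B$ be the number of variables $x_w$ of the resulting system.

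\emph{An integer system.} Regard the $x_w$ as integer unknowns. Replace each equation $\sum_{w\in S}x_w=b$, where $b\in\{0,1\}$, by $\sum_{w\in S}x_w-2s=b$, with a new unknown $s$. For each block, and each row $(\epsilon_w)$ of a Hadamard matrix of the size of the block, add a new unknown $y$ and the equation $\sum_w\epsilon_wx_w-y=0$. Write the whole system as $\sum_{i\ge1}a_{ei}\xi_i=b_e$, omitting equations $0=0$. Put $B_i=B$ for the unknowns $s$, and $B_i=1$ for all others. If $\varphi$ is satisfiable, there is an integer solution with $|\xi_i|\le B_i$ for all $i$.

\emph{The graph.} Take an oriented cycle $Z_0$ of length $\ell$ and, for each unknown, an oriented cycle $Z_i$ of length $2\ell B_i$. The cycles share one vertex $o$ and are otherwise disjoint. For an equation $e$, let $Q_e$ be a closed walk from $o$ that traverses each $Z_i$ exactly $a_{ei}$ times and $Z_0$ exactly $-2b_e$ times, where negative numbers mean the reverse direction. Its length $L$ is even. We attach a \emph{cap} to $Q_e$ as follows. Take the cylindrical grid with vertices $(j,t)\in\Z_L\times\{0,\dots,L\}$, in which $(j,t)$ is adjacent to $(j\pm1,t)$ and $(j,t\pm1)$. Identify $(j,0)$ with the $j$th vertex of $Q_e$. Collapse the last layer to one edge, by identifying the vertices $(j,L)$ according to the parity of $j$. The resulting undirected graph $G$ has $\ell^{O(1)}$ vertices.

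\emph{Completeness.} Let $\xi$ be a solution with $|\xi_i|\le B_i$. Map $o$ to $0\in C_\ell$. Wind $Z_0$ once around $C_\ell$, and wind $Z_i$ exactly $2\xi_i$ times, using the remaining even number of steps to go back and forth. The image of $Q_e$ has winding number $2\sum_ia_{ei}\xi_i-2b_e=0$. So it lifts to a function $\eta\colon\Z_L\to\Z$ whose consecutive values differ by $1$.

Let $\eta_0=\min\eta$ and $\phi(x)=\eta_0+|x-\eta_0-1|$. On the integers $x\ge\eta_0$, the map $\phi$ sends consecutive integers to consecutive integers, and $|\phi(x)-x|=1$. So $(j,t)\mapsto\phi^t(\eta(j))\bmod\ell$ preserves the edges of the grid. Moreover, $\phi^L(\eta(j))$ lies in $\{\eta_0,\eta_0+1\}$, and hence depends only on the parity of $j$. The colouring thus extends over every cap, and $G\to C_\ell$.

\emph{Soundness.} Suppose $\chi_c(G)<4$. Then there is $f\colon V(G)\to\mathbb R/\Z$ that puts adjacent vertices at distance greater than $1/4$. For an edge $uv$, let $\theta(u,v)\in(-\frac14,\frac14)$ represent $f(v)-f(u)-\frac12$ modulo $1$. Note that $\theta(v,u)=-\theta(u,v)$. For a closed walk $Q$ of positive length $|Q|$, let $\deg Q$ be twice the sum of $\theta$ along $Q$. This is an integer, and
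\[
 \deg Q\equiv|Q|\pmod2,\qquad |\deg Q|<|Q|/2.
\]
In particular, closed walks of length four have degree zero. So all layers of a cap have the same degree. The last layer has degree zero, and hence $\deg Q_e=0$.

Put $\xi_i=\frac12\deg Z_i$ for $i\ge1$. These are integers with $|\xi_i|<\ell B_i/2$, and $\sum_ia_{ei}\xi_i=b_e\deg Z_0$. Since $\deg Z_0$ is odd, the values $x_w\bmod2$ solve the system over $\F_2$. In each block, orthogonality of the Hadamard matrix shows that $\sum_wx_w^2$ is the average of the corresponding values $y^2$, which is less than $\ell^2$. So each block has at most $K$ non-zero values, and $\varphi$ is satisfiable.
\end{proof}

\subsection{Sparse solutions of linear equations}\label{sec:sparse}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $\varphi$ have $m$ variables, and put $D=mK^2$ and $N=K^2D+K$. Let $F$ be the smallest field of characteristic two with more than $25mN+m$ elements. Fix distinct $a_1,\dots,a_m\in F$, and let $P=F\setminus\{a_1,\dots,a_m\}$.

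A \emph{type} is either the symbol $0$ or a pair $(\sigma,\beta)$, where $\sigma$ is a clause and $\beta$ is one of its at most seven satisfying assignments. There is a block for each type $\tau$ and each $t\in P$. Its variables are indexed by $F$, so an assignment to the block is a set $S_\tau(t)\subseteq F$. We impose the following conditions, with $0^0=1$.
\begin{enumerate}
\item[(a)] Each $S_0(t)$ has odd size.
\item[(b)] For each clause $\sigma$, the set $S_0(t)$ is the symmetric difference of the sets $S_{\sigma,\beta}(t)$.
\item[(c)] For each $\tau$ and $0\le j\le N$, the function $t\mapsto\sum_{w\in S_\tau(t)}w^j$ on $P$ is given by a polynomial $\mu_{\tau,j}\in F[X]$ of degree at most $jm$.
\item[(d)] For each $\tau=(\sigma,\beta)$, each variable $i$ of $\sigma$, and $0\le j\le N$, the function $t\mapsto\sum_{w\in S_\tau(t)}\bigl(\frac{w-\beta_i}{t-a_i}\bigr)^j$ on $P$ is given by a polynomial of degree at most $jm$.
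\end{enumerate}
Writing the parity checks of Reed--Solomon codes in a basis of $F$ over $\F_2$ turns these conditions into polynomially many linear equations over $\F_2$.

For (1), let $q$ be a polynomial of degree less than $m$ whose values $q(a_i)$ form a satisfying assignment. Let $S_\tau(t)=\{q(t)\}$ if $\tau=0$, or if $\tau=(\sigma,\beta)$ and $\beta$ agrees with this assignment. Let all other sets be empty. Then (a)--(d) hold.

For (2), suppose that all sets have size at most $K$. We proceed in three steps.

\emph{The sets are roots of a polynomial.} Fix a type $\tau$, write $\mu_j=\mu_{\tau,j}$, and let $k=\max_t|S_\tau(t)|$. Let $A_\tau(X,Y)=\sum_{l=0}^kA_{\tau,l}(X)Y^l$ be the determinant of the matrix with rows $(\mu_j,\dots,\mu_{j+k})$ for $0\le j<k$, and last row $(1,Y,\dots,Y^k)$. Each $A_{\tau,l}$ has degree at most $mk^2\le D$. The leading coefficient is $\Delta_\tau=\det(\mu_{j+l})_{0\le j,l<k}$, which is $1$ if $k=0$.

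If $|S_\tau(t)|=k$, then $\Delta_\tau(t)$ is the square of a non-zero Vandermonde determinant. Otherwise $\Delta_\tau(t)=0$. So $\Delta_\tau\ne0$, and for all but at most $D$ points $t\in P$ we have $\Delta_\tau(t)\neq 0$ and
\begin{equation}\label{eq:roots}
 A_\tau(t,Y)=\Delta_\tau(t)\prod_{w\in S_\tau(t)}(Y-w).
\end{equation}
Indeed, for $Y\in S_\tau(t)$, all $k+1$ rows lie in the span of the $k$ vectors $(1,w,\dots,w^k)$ with $w\in S_\tau(t)$. It follows that $A_\tau$ has non-zero discriminant in $Y$, so it has $k$ distinct roots $\alpha_1,\dots,\alpha_k$ in a fixed algebraic closure $\Omega$ of $F(X)$.

For $j+k\le N$, the polynomial $\sum_lA_{\tau,l}\,\mu_{j+l}$ has degree at most $D+mN$. By \eqref{eq:roots} it vanishes at $|P|-D$ or more points, so it is zero. Solving this recurrence gives $c_1,\dots,c_k\in\Omega$ with
\begin{equation}\label{eq:moments}
 \mu_j=\sum_sc_s\alpha_s^j\quad(0\le j\le N),\qquad\text{and hence}\qquad \Delta_\tau=\prod_sc_s\prod_{s<s'}(\alpha_s-\alpha_{s'})^2.
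\end{equation}

\emph{The roots remember the assignment.} For each $i\in[m]$, fix a valuation $v_i$ on $\Omega$ that extends the order of vanishing at $a_i$. We claim that if $\tau=(\sigma,\beta)$ and $i$ occurs in $\sigma$, then $\gamma_s=\alpha_s-\beta_i$ satisfies $v_i(\gamma_s)>0$ for all $s$.

Let $\omega_j=\sum_sc_s\gamma_s^j$ for $j\le N$. By \eqref{eq:moments} and the binomial theorem, $\omega_j$ is a polynomial of degree at most $jm$, and its value at $t\in P$ is $\sum_{w\in S_\tau(t)}(w-\beta_i)^j$. Since $|P|>(m+1)N$, condition (d) implies that $(X-a_i)^j$ divides $\omega_j$. Thus $v_i(\omega_j)\ge j$.

Write $\prod_{s'\ne s}(Y-\gamma_{s'})=\sum_{l<k}g_{s,l}Y^l$, and put $b_s=c_s\prod_{s'\ne s}(\gamma_s-\gamma_{s'})$. Then
\[
 \prod_sb_s=\Delta_\tau,\qquad b_s\gamma_s^j=\sum_{l<k}g_{s,l}\,\omega_{j+l}\quad(0\le j\le N-k+1).
\]
Each $\Delta_\tau\alpha_s$ is integral over $F[X]$, and $v_i(\Delta_\tau)\le D$. So $v_i(\gamma_s)\ge-D$, and $v_i(g_{s,l})\ge-(k-1)D$. Therefore
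\[
 v_i(b_s\gamma_s^j)\ge j-(k-1)D.
\]
The case $j=0$ gives $v_i(b_s)\ge-(k-1)D$ for all $s$. As the product of the $b_s$ is $\Delta_\tau$, we get $v_i(b_s)\le D+(k-1)^2D$. The case $j=K^2D+1$ now gives $j\,v_i(\gamma_s)\ge j-K^2D>0$, as claimed.

\emph{One root serves all clauses.} By (a), the polynomial $A_0$ has positive degree in $Y$. Fix a root $\alpha\in\Omega$ of it. For a clause $\sigma$, let $\Pi=\prod_\beta A_{\sigma,\beta}$, which has degree at most $7K$ in $Y$. Divide $\Delta_0^{7K}\Pi$ by $A_0$, as polynomials in $Y$. The quotient and the remainder have coefficients in $F[X]$, and those of the remainder have degree at most $7D+7KD$. By (b) and \eqref{eq:roots}, $A_0(t,Y)$ divides $\Pi(t,Y)$, and $\Delta_0(t)\ne0$, for all but at most $8D$ points $t\in P$. The remainder vanishes at all these points. Since $|P|>(15+7K)D$, it is zero. So $\alpha$ is a root of $A_{\sigma,\beta}$ for some $\beta$.

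For each $i$, at most one value $x_i\in\{0,1\}$ satisfies $v_i(\alpha-x_i)>0$. Assign this value to the variable $i$ if it exists, and $0$ otherwise. By the last two steps, this assignment agrees on every clause with one of its satisfying assignments.
\end{proof}

\section{The Remaining Targets}

For a fixed non-bipartite loopless graph $H$, one can ask how long the cycle must be before $H$-colouring $C_\ell$-colourable graphs becomes tractable. Theorem~\ref{thm:round} and Lemma~\ref{lem:cocycle} show that polylogarithmic length suffices whenever $S^2$ maps equivariantly to $\Hom(K_2,H)$. Theorem~\ref{thm:hard}(2) shows that polynomial length is necessary whenever $\chi_c(H)<4$, unless $\textsf P=\NP$. These two cases include all non-bipartite cliques and circular cliques, but not all graphs.

Our rounding works because torsion in the target lets it discard the high digits of a winding number. This suggests looking for the dividing line in the fundamental group of $\Hom(K_2,H)/\Z_2$. Which property of this group decides whether polylogarithmic length suffices? It would also be interesting to find the best exponent in Theorem~\ref{thm:main}, and to know whether it decreases when more colours are allowed.

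\end{document}
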